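\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Selection of the limiting torus for a damped Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Benjamin-Ono equation on the torus, damped on the modes $\cos$ and $\sin$. Every trajectory is known to approach an invariant torus of the undamped equation, and we ask which one. We first show that a weak damping selects $\pi$-periodic waves, whatever the size of the data: for typical data, the odd spectral gaps close, while the even ones survive and get sorted by size. As the damping tends to zero, the limiting torus is given by an explicit system of Volterra type, through an averaging theorem which is uniform on the whole half-line $t\geq0$. Then we obtain the corresponding result for arbitrary damping and small data. Finally, for arbitrary damping, we prove that exactly one nonzero solution tends to zero, up to translations in space and time.
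\end{abstract}

\tableofcontents

\section{Introduction}

We are interested in the long time behavior of the real solutions with zero mean of
\begin{equation}\tag{BO-$\alpha$}\label{eq:damped}
\partial_t u+\alpha\big(\langle u|\cos\rangle\cos+\langle u|\sin\rangle\sin\big)=H\partial_{xx}u-\partial_x(u^2),
\qquad x\in\T=\R/2\pi\Z .
\end{equation}
Here $\alpha>0$, $H$ is the Fourier multiplier with symbol $-i\,\mathrm{sgn}(n)$, and $\langle f|g\rangle=\frac1{2\pi}\int_0^{2\pi}f\bar g\d x$. We write $\|\cdot\|$ for the associated norm and $L^2_{r,0}$ for the phase space.

For $\alpha=0$ this is the Benjamin-Ono equation, which G\'erard and Kappeler~\cite{GK} integrated by means of a Birkhoff map
\[
\Phi:u\in L^2_{r,0}\mapsto(\zeta_n(u))_{n\geq1}\in h^{1/2}_+=\Big\{\zeta\ \Big|\ \sum_{n\geq1}n|\zeta_n|^2<+\infty\Big\}.
\]
The actions $\gamma_n=|\zeta_n|^2$ are called gaps, because the eigenvalues of the Lax operator,
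\begin{equation}\label{eq:lambda}
\lambda_n=n-T_n,\qquad T_n=\sum_{k>n}\gamma_k,\qquad n\geq0,
\end{equation}
satisfy $\lambda_n-\lambda_{n-1}=1+\gamma_n$. The $n$-th gap is open if $\gamma_n>0$, and closed otherwise. By convention, $\zeta_0=\gamma_0=1$. The actions range over the cone $\G$ of nonnegative sequences with $\|\gamma\|_\G=\sum_{n\geq1}n|\gamma_n|<+\infty$, and each $\gamma\in\G$ labels a compact invariant torus.

Equation~\eqref{eq:damped} was introduced by Gassot~\cite{Gassot}. She proved that it is globally well-posed in $L^2_{r,0}$, and that for every initial datum $u_0$ there is $\gamma^\infty\in\G$ such that
\begin{equation}\label{eq:lasalle}
\|\gamma(u(t))-\gamma^\infty\|_\G\underset{t\to+\infty}{\longrightarrow}0,
\qquad \gamma_n^\infty\gamma_{n+1}^\infty=0\quad\text{for all }n\geq0
\end{equation}
(\cite{Gassot}, Theorems~1.1 and~1.2). Every torus without two consecutive open gaps is invariant under the damped flow, so~\eqref{eq:lasalle} leaves a very large choice of limits. Two questions were raised in~\cite{Gassot}, part~1.4. Can one describe the limiting torus? Can a nonzero solution tend to zero? To our knowledge, both have remained open. We answer the first one for weak damping and for small data, and the second one for every $\alpha>0$.

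\subsection{Main results}

The limiting torus will be described by the system
\begin{equation}\tag{AV}\label{eq:av}
\frac{\d\lambda_n}{\d\tau}=F_n:=\prod_{\substack{p\geq0\\ p\neq n}}\Big(1-\frac1{(\lambda_n-\lambda_p)^2}\Big),\qquad n\geq0 .
\end{equation}
The factors $p=n\pm1$ vanish with the adjacent gaps, so that $F_n=c_n(\gamma)\gamma_n\gamma_{n+1}$, where $c_n$ is smooth and positive (see Lemma~\ref{lem:cn}). In terms of the gaps, \eqref{eq:av} reads
\begin{equation}\label{eq:gn}
\frac{\d\gamma_n}{\d\tau}=g_n\gamma_n,\qquad g_n=c_n\gamma_{n+1}-c_{n-1}\gamma_{n-1},\qquad n\geq1 .
\end{equation}
We say that $\gamma\in\G$ is \emph{sorted} if
\[
\gamma_{2j+1}=0\qquad\text{and}\qquad 0<\gamma_{2j+2},\quad c_{2j+1}\gamma_{2j+2}\leq c_{2j}\gamma_{2j}\qquad\text{for all }j\geq0 .
\]
The corresponding torus has infinite dimension and consists of $\pi$-periodic functions. Its even gaps decrease, up to factors whose product converges.

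\begin{thm}[Selection of the limiting torus]\label{thm:selection}
Let $u_0\in L^2_{r,0}$, and let $u^\alpha$ be the solution of~\eqref{eq:damped} with initial datum $u_0$.
\begin{enumerate}
\item Assume that the even gaps of $u_0$ are open. For every $j\geq1$, there are $\delta_j,\alpha_j>0$ such that, for $\alpha\leq\alpha_j$,
\[
\gamma^\infty_{2j}\geq\delta_j,\qquad\gamma^\infty_{2j-1}=\gamma^\infty_{2j+1}=0 .
\]
Moreover, $\displaystyle\lim_{\alpha\to0}\limsup_{t\to+\infty}\|u^\alpha(t,\cdot+\pi)-u^\alpha(t)\|=0$.
\item Assume that all the gaps of $u_0$ are open. Then the solution $\Gamma$ of~\eqref{eq:av} with $\Gamma(0)=\gamma(u_0)$ converges to a sorted sequence $\Gamma^\infty$, and
\[
\lim_{\alpha\to0}\ \sup_{t\geq0}\|\gamma(u^\alpha(t))-\Gamma(\alpha t)\|_\G=0 .
\]
In particular, $\gamma^\infty$ tends to $\Gamma^\infty$ in $\G$ as $\alpha\to0$.
\end{enumerate}
\end{thm}

Thus, although the damping only sees the first Fourier mode, it removes all the odd ones, and it leaves behind a nontrivial wave with a symmetry that the datum did not have. No smallness or additional regularity is required of $u_0$.

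We call a subset of $L^2_{r,0}$ \emph{negligible} if it is meagre, and null for every Gaussian measure with full support. The data excluded from Theorem~\ref{thm:selection} form a negligible set. Some exclusion is necessary, since $\frac{2\pi}3$-periodic solutions are not damped at all.

In Theorem~\ref{thm:selection}, the thresholds $\alpha_j$ depend on the datum. Our second result shows that the selection also takes place at fixed $\alpha$, with bounds which are uniform on balls.

\begin{thm}[Typical data at fixed damping]\label{thm:generic}
For every $R>0$, there is $C>0$ with the following property. For every $\alpha>0$, and for every $u_0$ with $\|u_0\|\leq R$ outside a negligible set:
\begin{enumerate}
\item $g_n(\gamma^\infty)\leq C\alpha$ for all $n\geq1$.
\item If $\gamma_n^\infty>Cn\alpha$, then $n$ is even, the limiting gaps of indices $2,4,\dots,n$ are open, and those of indices $1,3,\dots,n+1$ are closed.
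\item One has
\[
\sum_{n\text{ odd}}\gamma_n^\infty\leq C\alpha^{1/3},
\qquad
\sum_{n\geq2}\gamma_n(u_0)\leq C\big(\sqrt{\gamma_2^\infty}+\alpha^{1/3}\big).
\]
\end{enumerate}
\end{thm}

The last inequality describes an inverse cascade. Even when $u_0$ is mostly carried by high modes, a sufficiently weak damping brings a definite amount of action to the second gap.

Next, we let $\alpha$ be arbitrary and consider small data. The system~\eqref{eq:av} is then replaced by a lattice with constant coefficients,
\begin{equation}\tag{LV}\label{eq:lv}
\Gamma_1=0,\qquad\frac{\d\Gamma_n}{\d\tau}=\Gamma_n(c_n\Gamma_{n+1}-c_{n-1}\Gamma_{n-1}),\qquad
c_n=\frac{16n(n+1)}{16n^2+\alpha^2}\quad(n\geq2).
\end{equation}
We set $c_0=1$ and $c_1=0$ for this lattice, and define sorted sequences with these coefficients.

\begin{thm}[Small data]\label{thm:small}
Let $\alpha>0$, and let $f\in L^2_{r,0}$ satisfy $\widehat f(n)\neq0$ for all $n\geq2$. The solution of~\eqref{eq:lv} with $\Gamma_n(0)=|\widehat f(n)|^2/n$, $n\geq2$, converges to a sorted sequence $\Gamma^\infty$. The limiting actions for the datum $u_0=\eps f$ satisfy
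\[
\lim_{\eps\to0}\|\eps^{-2}\gamma^\infty-\Gamma^\infty\|_\G=0 .
\]
In particular, each odd limiting gap is closed when $\eps$ is small enough.
\end{thm}

Finally, we determine all the solutions which tend to zero. We denote by $S(t)$ the flow of~\eqref{eq:damped}.

\begin{thm}[Solutions tending to zero]\label{thm:zero}
Let $\alpha>0$. The set of data $u_0\in L^2_{r,0}$ such that $S(t)u_0\to0$ as $t\to+\infty$ is the image of a real analytic embedding $\Psi:\C\to L^2_{r,0}$, which satisfies
\begin{gather*}
S(t)\Psi(z)=\Psi(e^{(i-\alpha/2)t}z),\qquad\Psi(z)(\cdot+\theta)=\Psi(e^{i\theta}z),\\
\Psi(z)=2\Re\Big(ze^{ix}+\frac{z^2e^{2ix}}{1-i\alpha/2}\Big)+O(|z|^3).
\end{gather*}
Consequently:
\begin{enumerate}
\item Up to translations in $t$ and $x$, exactly one nonzero solution tends to zero.
\item If $u_0$ is not a real analytic function of $x$, then $\gamma^\infty\neq0$.
\item For the one-gap data $u_r=\frac{1-r^2}{1-2r\cos x+r^2}-1$, $0<r<1$, one has $\gamma^\infty\neq0$ for all small $r$, and for all $r$ outside a countable set.
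\end{enumerate}
\end{thm}

The data $u_r$ are those for which numerical simulations by Klein, reported in~\cite{Gassot}, had suggested a nonzero limit.

\subsection{Long time behavior for related equations}

\paragraph{The damped Szeg\H{o} equation}
Equation~\eqref{eq:damped} is modelled on the damped Szeg\H{o} equation of G\'erard and Grellier~\cite{GG}. For that equation, they found an open set of trajectories with unbounded Sobolev norms, and they determined the generic behavior on an invariant manifold of dimension six. Their analysis relies on a Lax pair which survives the damping. No Lax pair is known for~\eqref{eq:damped}.

\paragraph{Perturbations of integrable equations}
Averaging theorems for the Korteweg-de Vries equation were proved by Kuksin and Piatnitski~\cite{KP} for damping and random forcing, and by Huang~\cite{Huang} for deterministic perturbations and typical data. They describe the actions for times of order $1/\eps$, where $\eps$ is the size of the perturbation. For some Hamiltonian perturbations of the Benjamin-Ono equation, Bambusi and G\'erard~\cite{BG} proved a Nekhoroshev theorem near finite gap tori. To identify a limiting torus, one has to go beyond any prescribed time scale, and this is the main difficulty in Theorem~\ref{thm:selection}.

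\paragraph{Volterra lattices}
When all the $c_n$ equal $1$, equation~\eqref{eq:gn} is the lattice of Kac and van Moerbeke~\cite{KvM}. It is integrable, and its sorting property on finite chains goes back to Moser~\cite{Moser}. The coefficients of~\eqref{eq:av} and~\eqref{eq:lv} are not constant along the chain, and we use no integrable structure for these systems. We do borrow Volterra's logarithmic Lyapunov function, see~\cite{HS}. Let us also mention that $\sqrt{F_n}$ is the coefficient found in the rational Ruijsenaars-Schneider Hamiltonian~\cite{RS}.

\subsection{Equation in Birkhoff coordinates}

The first Fourier coefficient $h=\widehat u(1)$ is a sum of terms $m_n$ proportional to $\overline{\zeta_n}\zeta_{n+1}$. We shall see that
\[
\frac{\d\lambda_n}{\d t}=\alpha\Re(\bar h\,m_n),\qquad h=\sum_{n\geq0}m_n,\qquad|m_n|^2=F_n ,
\]
and that $m_n$ rotates with frequency $2\lambda_n+1$. These frequencies are uniformly separated, so the products $m_n\overline{m_p}$, $n\neq p$, can be integrated by parts in time. This device is due to Gassot (\cite{Gassot}, part~4.2). Our starting point is that the error it produces, \emph{accumulated over the whole half-line}, is $O(\alpha)$.

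The selection mechanism is then simple. In~\eqref{eq:gn}, the gap $\gamma_n$ only loses action to $\gamma_{n-1}$. Since $\gamma_0=1$, the gap $\gamma_1$ is integrable in time. Therefore $\gamma_2$ cannot close, so that $\gamma_3$ is integrable, and so on.

Two harder points remain. First, the equilibria of~\eqref{eq:av} form a continuum, and infinitely many of their growth rates accumulate at zero. We have to rule out a slow drift along this continuum, as well as a cascade coming from infinity. This is done by a rigidity result, Proposition~\ref{prop:rigid}. Second, at fixed $\alpha$, we have to show that the unstable tori attract a negligible set, although nearby solutions dephase. For this we construct an invariant cone.

\subsection{Open questions}

At fixed $\alpha$, our results do not determine the limiting gaps lying below the threshold $Cn\alpha$. In particular, we do not claim that the typical limit is exactly $\pi$-periodic. When both the damping and the datum are large, we only have Theorem~\ref{thm:zero}. We do not know whether the countable set in its third point is empty. It would also be interesting to find the pattern selected by a damping acting on other modes.

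\subsection{Plan of the paper}

Section~\ref{sec:structure} contains the equations in Birkhoff coordinates and the estimate of oscillating terms. In section~\ref{sec:av}, we study approximate trajectories of the averaged systems and prove Theorem~\ref{thm:selection}. Section~\ref{sec:generic} is devoted to Theorem~\ref{thm:generic}, and section~\ref{sec:small} to Theorems~\ref{thm:small} and~\ref{thm:zero}.

\section{Structure of the equation}\label{sec:structure}

We denote by $\|\cdot\|_p$ the norm of $\ell^p$, and we set $\G_R=\{\gamma\in\G\mid\|\gamma\|_\G\leq R^2\}$. Unless stated otherwise, solutions satisfy $\|u_0\|\leq R$, and the constants $C$ depend only on $R$.

\subsection{Functions of the actions}

We use the following facts from~\cite{GK,GKT2}. The map $\Phi$ is a real analytic diffeomorphism, and
\[
\|u\|^2=2\sum_{n\geq1}n\gamma_n=2\sum_{n\geq0}T_n,\qquad
\d\Phi[0].f=\Big(-\frac{\widehat f(n)}{\sqrt n}\Big)_{n\geq1},\qquad
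\zeta_n(u(\cdot+\theta))=e^{in\theta}\zeta_n(u).
\]
The gradients $\nabla\zeta_n$ belong to $H^1$. For the Gardner bracket, $\{\zeta_n,\overline{\zeta_k}\}=-i\delta_{nk}$ and $\{\zeta_n,\zeta_k\}=0$. Hence a $\mathcal C^1$ function $\mathcal F$ with gradient in $H^1$ satisfies
\begin{equation}\label{eq:ham}
\d\zeta_n[u].\partial_x\nabla\mathcal F=i\,\partial\mathcal F/\partial\overline{\zeta_n}.
\end{equation}
The undamped equation reads $\dot\zeta_n=i\omega_n\zeta_n$, where
\[
\omega_n=n^2-2\sum_{k\geq1}\min(k,n)\gamma_k=\sum_{k=0}^{n-1}\nu_k,\qquad\nu_k:=2\lambda_k+1 .
\]
Finally, by~\cite{GKT1} and~\cite{Gassot}, part~2.2,
\begin{equation}\label{eq:h}
h:=\widehat u(1)=\sum_{n\geq0}m_n,\qquad m_n=-a_n\overline{\zeta_n}\zeta_{n+1},\qquad a_n=\sqrt{\mu_{n+1}\kappa_n/\kappa_{n+1}} .
\end{equation}
Here, with $\pi_p(z)=1-\gamma_p/(\lambda_p-z)$, one has $\kappa_0=\prod_{p\geq1}\pi_p(\lambda_0)$ and, for $n\geq1$,
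\[
\kappa_n=\frac1{\lambda_n-\lambda_0}\prod_{p\geq1,\,p\neq n}\pi_p(\lambda_n),\qquad
\mu_n=\pi_n(\lambda_0)\prod_{p\geq1,\,p\neq n}\frac{\pi_p(\lambda_n)}{\pi_p(\lambda_{n-1}+1)} .
\]

Let $\psi(x)=\log(1-x^{-2})$ for $|x|>1$. The coefficients of~\eqref{eq:av} are given by
\begin{equation}\label{eq:cn}
\log c_n=\sum_{k\in\{n,n+1\},\,k\geq1}\log\frac{2+\gamma_k}{(1+\gamma_k)^2}+\sum_{p\geq0,\,|p-n|\geq2}\psi(\lambda_p-\lambda_n).
\end{equation}

\begin{lem}\label{lem:cn}
One has $a_n^2=c_n$, hence $|m_n|^2=F_n$. At $\gamma=0$, one has $c_0=1$ and $c_n=\frac{n+1}n$ for $n\geq1$. On $\G_R$,
\begin{gather}
C^{-1}\leq c_n\leq C,\qquad
|\partial_{\gamma_k}\log c_n|\leq\frac C{1+|k-n|^2},\qquad
|\partial_{\gamma_k}\partial_{\gamma_l}\log c_n|\leq C,\label{eq:cbounds}\\
\sum_{n\geq0}\Big|\log\frac{c_{n+1}}{c_n}\Big|\leq C.\label{eq:bv}
\end{gather}
\end{lem}

\begin{proof}
By continuity, we may assume that all the gaps are open when proving the identity. Since $\pi_p(z)=(\lambda_{p-1}+1-z)/(\lambda_p-z)$, regrouping the factors gives
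\begin{align*}
\gamma_n\kappa_n&=\lim_{P\to+\infty}\frac1{\lambda_P-\lambda_n}\prod_{0\leq p<P,\,p\neq n}\Big(1+\frac1{\lambda_p-\lambda_n}\Big),\\
\frac{\gamma_{n+1}\mu_{n+1}}{\kappa_{n+1}}&=\lim_{P\to+\infty}(\lambda_P-\lambda_n-1)\prod_{0\leq p<P,\,p\neq n}\Big(1-\frac1{\lambda_p-\lambda_n}\Big).
\end{align*}
The product of these two quantities is $F_n$. The values at $\gamma=0$ are telescopic products.

The term of index $p$ in~\eqref{eq:cn} only involves the sum of the gaps lying between $\lambda_p$ and $\lambda_n$. Its first two derivatives with respect to this sum are $O(|p-n|^{-3})$. This proves the bounds on the derivatives. The remaining bounds follow by comparison with $\gamma=0$.
\end{proof}

\subsection{Formula for the vector field}

The next formula is a more explicit version of Theorem~1.4 in~\cite{Gassot}.

\begin{prop}\label{prop:field}
Equation~\eqref{eq:damped} reads
\begin{equation}\label{eq:zeta}
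\dot\zeta_n=i(\omega_n+\alpha\varphi_n)\zeta_n+\frac\alpha2\big(a_{n-1}h\,\zeta_{n-1}-a_n\bar h\,\zeta_{n+1}\big),
\quad
\varphi_n=\Im\Big(\bar h\sum_{k\geq0}m_k\,\partial_{\gamma_n}\log a_k\Big).
\end{equation}
In particular,
\begin{equation}\label{eq:dotlambda}
\dot\gamma_n=\alpha\Re\big(\bar h(m_n-m_{n-1})\big),\qquad
\dot\lambda_n=\alpha\Re(\bar hm_n),\qquad
\frac{\d}{\d t}\|u\|^2=-2\alpha|h|^2,
\end{equation}
and
\begin{equation}\label{eq:dotm}
\dot m_n=i\nu_nm_n+\alpha\big(hP_n(\zeta)+\bar h\widetilde P_n(\zeta)\big).
\end{equation}
The maps $P,\widetilde P$ are bounded and Lipschitz from bounded subsets of $\ell^2$ to $\ell^1$, and $|P_n|+|\widetilde P_n|\leq C\sum_{k=n-1}^{n+2}\gamma_k$ for $n\geq1$.
\end{prop}

\begin{proof}
The damping term is $\alpha(\Re h\,\cos-\Im h\,\sin)$. Moreover, $\cos=-\partial_x\nabla\Im h$ and $\sin=-\partial_x\nabla\Re h$. Thus~\eqref{eq:ham} gives
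\[
\dot\zeta_n=i\omega_n\zeta_n-\frac\alpha2\Big(h\frac{\partial\bar h}{\partial\overline{\zeta_n}}-\bar h\frac{\partial h}{\partial\overline{\zeta_n}}\Big),
\]
and~\eqref{eq:zeta} follows by differentiating~\eqref{eq:h}. The identities~\eqref{eq:dotlambda} are immediate consequences. By~\eqref{eq:cbounds}, the map $\zeta\mapsto m$ has bounded first and second derivatives from bounded subsets of $\ell^2$ to $\ell^1$. The chain rule then gives~\eqref{eq:dotm}.
\end{proof}

In $h^{1/2}_+$, the equation has the form $\dot\zeta=(in^2\zeta_n)_n+G(\zeta)$. The map $G$ is real analytic, because $\Phi$ is an analytic diffeomorphism, and it is Lipschitz on bounded sets. By~\eqref{eq:dotlambda}, solutions are global in both time directions. Therefore $S(t)$ is a group of real analytic diffeomorphisms of $L^2_{r,0}$.

\subsection{Oscillating terms}

\begin{lem}\label{lem:osc}
Fix a solution of~\eqref{eq:damped}. Let $v=(v_n)_{n\geq0}$ be a sequence of $\mathcal C^1$ functions of $t$, such that $v$ and $\rho=(\dot v_n-i\nu_nv_n)_n$ are bounded in $\ell^1$. Let $b_n,b_n'$ be constants of modulus at most $2$. Then, for almost every $t$,
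\[
\Big(\sum_nb_nv_n\Big)\Big(\sum_pb'_p\overline{v_p}\Big)=\sum_nb_nb_n'|v_n|^2+\dot B+E,
\]
where $B$ is a Lipschitz function of $t$, and
\[
|B|\leq C\|v\|_2^2,\qquad|E|\leq C\|\rho\|_1\|v\|_2+C\alpha|h|\,\|m\|_2\|v\|_2^2 .
\]
When $b_n=b_n'=1$ for all $n$, the function $B$ is real.
\end{lem}

\begin{proof}
We have $|\nu_n-\nu_p|\geq2|n-p|$. Set
\[
B=\sum_{n\neq p}\frac{b_nb_p'v_n\overline{v_p}}{i(\nu_n-\nu_p)} .
\]
The bound on $B$ is the Hilbert inequality of Montgomery and Vaughan~\cite{MV}: if the real numbers $\nu_n$ are $2$-separated, the matrix with entries $(\nu_n-\nu_p)^{-1}$, $n\neq p$, has norm at most $\pi/2$ on $\ell^2$. Differentiating term by term, we obtain the identity with
\[
|E|\leq C\sum_{n\neq p}\Big(\frac{|\rho_n||v_p|}{|n-p|}+\|\dot\nu\|_\infty\frac{|v_n||v_p|}{|n-p|^2}\Big).
\]
We conclude by the Cauchy-Schwarz inequality and $|\dot\nu_n|\leq2\alpha|h||m_n|$.
\end{proof}

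\begin{prop}[Global averaging error]\label{prop:defect}
For every $\alpha>0$,
\begin{equation}\label{eq:L2t}
\int_0^{+\infty}\big(|h|^2+\|m\|_2^2\big)\d t\leq C(\alpha+\alpha^{-1})\|u_0\|^2 .
\end{equation}
If $\alpha\leq1$, then
\[
\sup_{t\geq0}\ \sum_{n\geq0}\Big|\lambda_n(t)-\lambda_n(0)-\alpha\int_0^tF_n\d t'\Big|\leq C\alpha .
\]
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:osc} to $v=m$ and $b'_n=1$. By~\eqref{eq:dotm}, we have $|E|\leq C\alpha|h|\,\|m\|_2$, and $|B|\leq C\|u_0\|^2$. For $b_n=1$, we get
\[
\tfrac12\|m\|_2^2\leq(1+C\alpha^2)|h|^2-\dot B .
\]
Since $2\alpha\int_0^{+\infty}|h|^2\d t\leq\|u_0\|^2$, this gives~\eqref{eq:L2t}. For arbitrary signs $b_n=\pm1$, we get
\[
\sum_nb_n(\dot\lambda_n-\alpha F_n)=\alpha\Re(\dot B+E).
\]
When $\alpha\leq1$, the integral of the right-hand side over $[0,t]$ is at most $C\alpha$, by~\eqref{eq:L2t}. It remains to choose the signs.
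\end{proof}

\section{The averaged systems}\label{sec:av}

In this section, we treat~\eqref{eq:av} and~\eqref{eq:lv} together. Both have the form
\[
\frac{\d\lambda_n}{\d\tau}=F_n=c_n\gamma_n\gamma_{n+1},\qquad n\geq0,
\]
where $\lambda$ and $\gamma$ are related by~\eqref{eq:lambda}. In the case of~\eqref{eq:lv}, all sequences have $\gamma_1=0$, and the constants may depend on $\alpha$. In both cases, the ratios $r_j=c_{2j+1}/c_{2j}$ are bounded.

The maps $F:\G_R\to\ell^1$ and $g:\G_R\to\ell^\infty$ are Lipschitz for the $\ell^1$ distance. Picard iteration on $\gamma_n(\tau)=\gamma_n(0)\exp\int_0^\tau g_n$ gives a unique solution, along which open gaps remain open. This solution is global and stays in $\G_R$, since each $T_n$ decreases.

We use the distance
\[
d(\gamma,\gamma')=\sum_{n\geq0}|\lambda_n-\lambda_n'|,\qquad\tfrac12\|\gamma-\gamma'\|_1\leq d(\gamma,\gamma')\leq\|\gamma-\gamma'\|_\G .
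\]
Since $\|\gamma\|_\G=\sum_nT_n$, Scheff\'e's lemma shows that $d$ and $\|\cdot\|_\G$ define the same topology on $\G$.

\begin{mydef}
Let $0\leq\eta\leq1$. An $\eta$-trajectory is a continuous map $\gamma:[0,+\infty)\to\G_R$ such that
\[
\sup_{\tau\geq0}\ \sum_{n\geq0}\Big|\lambda_n(\tau)-\lambda_n(0)-\int_0^\tau F_n(\gamma)\d\tau'\Big|\leq\eta .
\]
\end{mydef}

Along an $\eta$-trajectory, we have
\begin{equation}\label{eq:tail}
\int_0^{+\infty}\sum_nF_n\d\tau\leq R^2+1,\qquad\sum_{n\geq N}T_n(\tau)\leq\sum_{n\geq N}T_n(0)+\eta .
\end{equation}

\subsection{Persistence of the even gaps}

\begin{lem}\label{lem:even}
Every $\eta$-trajectory satisfies $\inf_\tau T_1\geq C^{-1}T_1(0)-2\eta$. Moreover, if $j\geq0$ and $\delta:=\inf_\tau\gamma_{2j}>0$, then
\[
\inf_\tau\gamma_{2j+2}\geq\gamma_{2j+2}(0)\,e^{-C/\delta}-2\eta .
\]
\end{lem}

\begin{proof}
We have $F_{2j+1}=J\gamma_{2j+2}$ with $J=r_jF_{2j}/\gamma_{2j}$, and $\int_0^{+\infty}J\d\tau\leq C/\delta$ by~\eqref{eq:tail}. The function
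\[
Z(\tau)=\gamma_{2j+2}(0)+\eta+\int_0^\tau(F_{2j+2}-F_{2j+1})\d\tau'
\]
satisfies $Z-2\eta\leq\gamma_{2j+2}\leq Z$. Hence $Z'\geq-JZ$, and the second claim follows. For the first one, we argue in the same way with $Z=T_1(0)+\eta-\int_0^\tau F_1$, using $F_1=r_0F_0\gamma_2\leq r_0F_0T_1$.
\end{proof}

\begin{lem}\label{lem:limit}
Let $\Gamma$ be a solution of~\eqref{eq:av} with all its gaps open, or a solution of~\eqref{eq:lv} with all its gaps of index $n\geq2$ open. Then $\Gamma(\tau)$ converges in $\G$ to a sorted sequence $\Gamma^\infty$.
\end{lem}

\begin{proof}
Each $T_n$ decreases, so $\Gamma$ converges for $d$ by dominated convergence. Since $\Gamma_0=1$, Lemma~\ref{lem:even} with $\eta=0$ shows by induction that $\Gamma^\infty_{2j}>0$ for all $j$. The function $F_{2j}$ is integrable in time, hence $\Gamma^\infty_{2j+1}=0$.

Finally, $\log\Gamma_{2j+1}$ is bounded above, and its derivative tends to $g_{2j+1}(\Gamma^\infty)$. This limit is therefore nonpositive. For~\eqref{eq:lv} and $j=0$, the same inequality holds because $c_1=0$.
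\end{proof}

\subsection{Rigidity of sorted sequences}

An approximate trajectory might drift away from an equilibrium arbitrarily slowly. To exclude this, we eliminate time and keep only the relation $c_{2j}\gamma_{2j}F_{2j+1}=c_{2j+1}\gamma_{2j+2}F_{2j}$.

\begin{prop}[Rigidity]\label{prop:rigid}
Let $\gamma^*\in\G_R$ be sorted. Let $s\mapsto\gamma(s)\in\G_R$, $s\in[0,s_1]$, be a curve starting from $\gamma^*$ and Lipschitz for $d$. Assume that the functions $x_n=\lambda_n-\lambda_n^*$ are nondecreasing, and that
\begin{equation}\label{eq:pfaff}
c_{2j}\gamma_{2j}\d x_{2j+1}=c_{2j+1}\gamma_{2j+2}\d x_{2j},\qquad j\geq0 .
\end{equation}
Then the curve is constant near $s=0$.
\end{prop}

\begin{proof}
We work on an interval $[0,s_0]$, where $s_0>0$ is small, and we set $\sigma=\|x(s_0)\|_1$. A star indicates the value at $s=0$. We write $z_j=\gamma_{2j}$ and $y_j=\gamma_{2j+1}$, so that
\[
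y_j=x_{2j+1}-x_{2j},\qquad z_{j+1}-z_{j+1}^*=x_{2j+2}-x_{2j+1}.
\]
Since $\d z_{j+1}\geq-\d x_{2j+1}$, an induction based on~\eqref{eq:pfaff} shows that all the $z_j$ remain positive. Therefore
\begin{equation}\label{eq:Theta}
\d x_{2j+1}=\Theta_j\d x_{2j},\qquad\d y_j=(\Theta_j-1)\d x_{2j},\qquad\Theta_j=r_j\frac{z_{j+1}}{z_j},
\end{equation}
and $\theta_j:=\Theta_j^*\leq1$. We measure the distance to $\gamma^*$ by
\[
V_n=\frac{(\gamma_n-\gamma_n^*)^2}{\gamma_n+\gamma_n^*},\qquad
\overline V=\sup_{[0,s_0]}\sum_{n\geq1}V_n<+\infty,
\]
with $V_{2j+1}=y_j$. Our aim is to prove that $\overline V=0$.

\medskip
$\bullet$ \emph{A barrier.} Fix $K$ such that $\theta_K<1$. For~\eqref{eq:lv}, we take $K=0$. For~\eqref{eq:av}, the index $K$ can be chosen arbitrarily large, since otherwise~\eqref{eq:bv} would keep $z_j^*$ away from zero.

If $s_0$ is small, then $\Theta_K<1$ on $[0,s_0]$. As $y_K\geq0$ and $y_K(0)=0$, equation~\eqref{eq:Theta} forces
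\begin{equation}\label{eq:barrier}
x_{2K}=x_{2K+1}=0\quad\text{on }[0,s_0].
\end{equation}

$\bullet$ \emph{An entropy inequality above the barrier.} For $j>K$, let
\[
\xi_j(s)=\int_0^s\frac{z_j^*}{z_j}\d x_{2j}\geq0,\qquad e_j=\sup_{[0,s_0]}\Big|\log\frac{r_j}{r_j^*}\Big|,
\]
and set $\xi_K=e_K=0$. For $j>K$, \eqref{eq:Theta} gives $\frac{z_{j+1}^*}{z_{j+1}}\d x_{2j+1}=\theta_j\frac{r_j}{r_j^*}\d\xi_j$. Using~\eqref{eq:barrier} when $j=K$, we obtain
\begin{equation}\label{eq:xi}
z_{j+1}^*\log\frac{z_{j+1}}{z_{j+1}^*}\geq\xi_{j+1}-\theta_je^{e_j}\xi_j,\qquad j\geq K .
\end{equation}
Now $z_j-z_j^*-z_j^*\log(z_j/z_j^*)\geq\frac12V_{2j}$, and $\sum_{n>2K+1}(\gamma_n-\gamma_n^*)=-x_{2K+1}=0$. Summing~\eqref{eq:xi} and using $\theta_j\leq1$, we get
\begin{equation}\label{eq:entropy}
\frac12\sum_{n>2K}V_n\leq\sum_{j>K}(e^{e_j}-1)\xi_j .
\end{equation}
For~\eqref{eq:lv}, all the $e_j$ vanish and the proof is complete. From now on, we consider~\eqref{eq:av}.

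\medskip
$\bullet$ \emph{Estimate above the barrier.} Let $\eps_K^2=\sum_{n>2K}n\gamma_n^*$, and take $s_0$ so small that $\sigma\leq\eps_K^2$. On $[0,s_0]$, we have $\gamma_n\leq\overline\gamma_n:=\gamma_n^*+x_n(s_0)$, so that $|\gamma_n-\gamma_n^*|\leq\sqrt{2\overline\gamma_nV_n}$. Since $x_n=\sum_{k>n}(\gamma_k^*-\gamma_k)$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:xbound}
x_n\leq C\overline V^{1/2}\quad\text{for all }n,\qquad
x_n\leq2\eps_K\overline V^{1/2}\quad\text{for }n\geq2K .
\end{equation}
By~\eqref{eq:cbounds},
\[
e_j\leq C\sum_n\frac{\sup_{[0,s_0]}|\gamma_n-\gamma_n^*|}{1+|n-2j|^2}.
\]
The supremum is bounded both by $x_n(s_0)+x_{n-1}(s_0)$ and by $(2\overline\gamma_n\overline V)^{1/2}$. Hence $\|e\|_1\leq C\sigma\leq C$ and $\|e\|_2\leq C\overline V^{1/2}$.

Next, $\log t\leq|t-1|/\sqrt t$ for $t\geq1$, so that $z_i^*\log(z_i/z_i^*)\leq\sqrt{2z_i^*V_{2i}}$. By~\eqref{eq:bv}, we also have, for $i\leq j$,
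\[
\theta_i\cdots\theta_{j-1}\leq\min\Big(1,C\frac{z_j^*}{z_i^*}\Big)\leq C\sqrt{\frac{z_j^*}{z_i^*}} .
\]
Iterating~\eqref{eq:xi}, we deduce
\[
\xi_j\leq C\sqrt{z_j^*}\sum_{K<i\leq j}\sqrt{V_{2i}}\leq C\big(jz_j^*\overline V\big)^{1/2},
\qquad\text{hence}\qquad\|\xi\|_2\leq C\eps_K\overline V^{1/2}.
\]
Thus~\eqref{eq:entropy} yields
\begin{equation}\label{eq:high}
\sum_{n>2K}V_n\leq C\eps_K\overline V .
\end{equation}

$\bullet$ \emph{Estimate below the barrier.} Here we use the concavity of $\psi$ on $(1,+\infty)$ and on $(-\infty,-1)$. The product formula for $F_n$ gives
\[
\log\Theta_j=\sum_{p\neq2j,2j+1}\big(\psi(\lambda_{2j+1}-\lambda_p)-\psi(\lambda_{2j}-\lambda_p)\big).
\]
Write $X_j=x_{2j}$, so that $x_{2j+1}=X_j+y_j$. By~\eqref{eq:xbound}, $\|x\|_\infty^2+\|y\|_\infty\leq C\overline V$. For $j<K$ and $s_0$ small, Taylor's formula therefore gives
\[
\Theta_j-1\leq\frac{\Theta_j}{\theta_j}-1\leq\sum_{i\neq j}A_{ij}(X_i-X_j)+C_K\overline V,
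\]
where $C_K$ depends on $K$ and $\gamma^*$, and
\[
A_{ij}=\psi'(\lambda^*_{2j}-\lambda^*_{2i}-1)-\psi'(\lambda^*_{2j}-\lambda^*_{2i}+1).
\]
Since $\psi'(x)=\frac2{x(x^2-1)}$, these coefficients satisfy
\[
A_{ij}=A_{ji}>0,\qquad A_{j,j+1}\geq\frac1{Cz_{j+1}^*},\qquad A_{ij}\leq\frac C{|i-j|^4}\quad\text{for }|i-j|\geq2 .
\]
We multiply by $\d X_j$, sum over $j<K$ and integrate. As $X_K=0$, the terms with $i\leq K$ form an exact differential. For $i>K$, we use $\int_0^s(X_i-X_j)\d X_j\leq X_i(s)X_j(s)$. Together with~\eqref{eq:xbound}, this gives
\begin{align*}
\sum_{j<K}y_j+\frac12\sum_{i<j\leq K}A_{ij}(X_i-X_j)^2
&\leq\sum_{j<K<i}A_{ij}X_iX_j+C_K\sigma\overline V\\
&\leq(C\eps_K+C_K\sigma)\overline V .
\end{align*}
Moreover, $z_{j+1}-z_{j+1}^*=X_{j+1}-X_j-y_j$. Hence, for $j<K$,
\[
V_{2j+2}\leq CA_{j,j+1}(X_{j+1}-X_j)^2+C_K\sigma y_j .
\]
Combining these two bounds with~\eqref{eq:high}, we arrive at
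\[
\overline V\leq(C\eps_K+C_K\sigma)\overline V,
\]
where $C$ does not depend on $K$. We choose $K$ large, then $s_0$ small, and conclude that $\overline V=0$.
\end{proof}

\subsection{Approximation for all times}

\begin{prop}\label{prop:shadow}
Let $\Gamma$ be as in Lemma~\ref{lem:limit}. Let $\gamma^k$ be $\eta_k$-trajectories such that $\eta_k\to0$ and $\gamma^k(0)\to\Gamma(0)$ in $\G$. Then
\[
\sup_{\tau\geq0}\|\gamma^k(\tau)-\Gamma(\tau)\|_\G\underset{k\to+\infty}{\longrightarrow}0 .
\]
\end{prop}

\begin{proof}
The orbit of $\Gamma$ is relatively compact, so it is enough to prove uniform convergence for $d$. Gronwall's lemma gives
\[
d(\gamma^k(\tau),\Gamma(\tau))\leq\big(d(\gamma^k(0),\Gamma(0))+\eta_k\big)e^{C\tau}.
\]
Assume that $d(\gamma^k(\tau_k),\Gamma(\tau_k))\geq2s_1>0$ along a subsequence. Then $\tau_k\to+\infty$. By the above estimate, we can find $\tau_k'\leq\tau_k$ such that $\gamma^k(\tau_k')\to\Gamma^\infty$. Let $\lambda^*$ be the sequence associated to $\Gamma^\infty$, and set
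\[
x_n^k(\tau)=\int_{\tau_k'}^\tau F_n(\gamma^k)\d\tau' .
\]
Then
\begin{equation}\label{eq:close}
\sup_{\tau\geq\tau_k'}\|\lambda^k(\tau)-\lambda^*-x^k(\tau)\|_1\to0,
\end{equation}
and $\|x^k(\tau_k)\|_1\geq s_1$ for large $k$.

The components of $x^k$ are nondecreasing. We may therefore regard $x^k$ as a function of $s=\|x^k\|_1\in[0,s_1]$, and this function is $1$-Lipschitz with values in $\ell^1$. Since $\lambda_n^k\leq n$, \eqref{eq:close} shows that
\[
\sum_{n\geq N}x_n^k\leq\sum_{n\geq N}(n-\lambda_n^*)+o(1)
\]
uniformly in $N$ and $s$. By Ascoli's theorem, a subsequence converges uniformly in $\ell^1$ to a Lipschitz curve $x$, with nondecreasing components and $\|x(s)\|_1=s$. By~\eqref{eq:close}, $\lambda^*+x(s)$ is associated to some $\gamma(s)\in\G_R$.

Relation~\eqref{eq:pfaff} holds exactly for $x^k$, with coefficients evaluated at $\gamma^k$. These coefficients converge uniformly to their values at $\gamma(s)$, and the measures $\d x_n^k$ converge weakly to $\d x_n$. Hence $x$ satisfies~\eqref{eq:pfaff}. This contradicts Proposition~\ref{prop:rigid}.
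\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
By Proposition~\ref{prop:defect}, for small $\alpha$, the map $\tau\mapsto\gamma(u^\alpha(\tau/\alpha))$ is a $C\alpha$-trajectory of~\eqref{eq:av}. Point~2 follows from Lemma~\ref{lem:limit} and Proposition~\ref{prop:shadow}.

For point~1, we set $\delta_0=1$ and $\delta_j=\frac12\gamma_{2j}(u_0)e^{-C/\delta_{j-1}}$. By Lemma~\ref{lem:even} and induction, $\gamma_{2j}(u^\alpha(t))\geq\delta_j$ for all $t\geq0$ when $\alpha$ is small enough, depending on $j$. The two neighboring limiting gaps are then closed, by~\eqref{eq:lasalle}.

Finally, let $\alpha$ tend to zero along a sequence. By~\eqref{eq:tail}, the sequences $\gamma^\infty$ form a relatively compact subset of $\G$, and all their limit points have closed odd gaps. The corresponding tori thus accumulate only on $\pi$-periodic functions. Together with~\eqref{eq:lasalle}, this proves the last claim.
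\end{proof}

\section{Typical data at fixed damping}\label{sec:generic}

In this section, we show that the solutions which remain near an unstable torus lie on a Lipschitz graph of positive codimension. Theorem~\ref{thm:generic} follows.

\subsection{An invariant cone}

\begin{prop}\label{prop:cone}
There is $C_1=C_1(R)\geq1$ with the following property. Let $\alpha\leq1/C_1$, and let $\gamma^*\in\G_R$ satisfy
\begin{equation}\label{eq:unstable}
\gamma_n^*\gamma_{n+1}^*=0\quad\text{for all }n\geq0,\qquad\sup_{n\geq1}g_n(\gamma^*)>C_1\alpha .
\end{equation}
Then there exist $\eps,M>0$ and a finite nonempty set $U$ of indices such that the following holds. Let $u,u'$ be two solutions of norm at most $R$, whose actions stay at $\ell^1$ distance at most $\eps^2$ from $\gamma^*$ for all $t\geq0$. Then $w=\Phi(u'(0))-\Phi(u(0))$ satisfies
\[
\|w\,\mathbf 1_U\|_2\leq M\|w\,\mathbf 1_{U^c}\|_{h^{1/2}_+}.
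\]
\end{prop}

\begin{proof}
We call an index $n$ closed if $\gamma_n^*=0$, and open otherwise. Of two consecutive indices, at least one is closed. On the closed indices, $\zeta$ and $\zeta'$ have $\ell^2$ norm at most $\eps\leq1$. In particular, $\|m\|_1+\|m'\|_1\leq C\eps$. We set
\[
g_n=c_n^*\gamma_{n+1}^*-c_{n-1}^*\gamma_{n-1}^*,\qquad g_n^+=c_n^*\gamma_{n+1}^*+c_{n-1}^*\gamma_{n-1}^*,
\]
where $c_n^*=c_n(\gamma^*)$. Both quantities vanish when $n$ is open, and $\sum_ng_n^+\leq C$.

We introduce the differences
\[
w=\zeta'-\zeta,\qquad q_n=|w_n|^2,\qquad v=m'-m,\qquad\Delta=h'-h=\sum_nv_n,\qquad\ell=\lambda'-\lambda,
\]
with $w_0=0$. Note that $\|v\|_1\leq C\|w\|_2$. We do not assume that $w$ is small. To absorb the dephasing, we give a large weight to $\ell$ and set
\[
N^2=\|w\|_2^2+\eps^{-1}\|\ell\|_1^2 .
\]
The symbol $\mathcal O$ stands for a number, or a sequence in $\ell^1$, of size at most $C\sqrt\eps N^2$.

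\medskip
$\bullet$ \emph{Equations for the differences.} By~\eqref{eq:dotlambda}, we have $\|\dot\ell\|_1\leq C\eps\|w\|_2$, so that $\frac{\d}{\d t}\eps^{-1}\|\ell\|_1^2=\mathcal O$. Moreover, $|\omega_n'-\omega_n|\leq2\|\ell\|_1\leq2\sqrt\eps N$. Hence~\eqref{eq:zeta} and~\eqref{eq:cbounds} give
\[
\dot w_n=i\omega_nw_n+\frac\alpha2\big(a_{n-1}\Delta\,\zeta_{n-1}-a_n\overline\Delta\,\zeta_{n+1}\big)+O_{\ell^2}(\sqrt\eps N).
\]
In each product $\overline{w_n}w_{n+1}$, one of the two indices is closed. Therefore
\[
v_n=-a_n\big(\overline{w_n}\zeta_{n+1}+\overline{\zeta_n}w_{n+1}\big)+O_{\ell^1}(\eps N).
\]
The terms containing a factor $\zeta_k$ with $k$ closed can be put in the remainders. It follows that
\begin{gather}
\dot q_n=\mathbf 1_{n\text{ closed}}\ \alpha\Re\big(\overline\Delta(v_n-v_{n-1})\big)+\mathcal O,\label{eq:q}\\
|v_n|^2=c_n^*(\gamma_{n+1}^*q_n+\gamma_n^*q_{n+1})+\mathcal O,\qquad\|v\|_2^2=\sum_ng_n^+q_n+\mathcal O.\label{eq:v}
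\end{gather}
Finally, \eqref{eq:dotm} gives $\|(\dot v_n-i\nu_nv_n)_n\|_1\leq C\alpha|\Delta|+C\eps N$. Thus Lemma~\ref{lem:osc} applies to $v$, with
\[
|E|\leq C\alpha|\Delta|\,\|v\|_2+\mathcal O .
\]
For $b_n=b_n'=1$, it provides a real function $B_1$ such that
\begin{equation}\label{eq:Delta}
|\Delta|^2\leq C\|v\|_2^2+2\dot B_1+\mathcal O .
\end{equation}

$\bullet$ \emph{The cone.} Let $0<\varrho<\sup_ng_n$. Set $\chi_n=1$ if $g_n>\varrho$, and $\chi_n=-1$ otherwise. We apply Lemma~\ref{lem:osc} with
\[
b_n=\chi_n\mathbf 1_{n\text{ closed}}-\chi_{n+1}\mathbf 1_{n+1\text{ closed}},\qquad b_n'=1 .
\]
By~\eqref{eq:q} and~\eqref{eq:v},
\[
\frac{\d}{\d t}\sum_n\chi_nq_n=\alpha\sum_n\chi_ng_nq_n+\alpha\Re(\dot B+E)+\mathcal O .
\]
By~\eqref{eq:Delta}, we have $\alpha|E|\leq C\alpha^2\|v\|_2^2+C_2\alpha^2\dot B_1+\mathcal O$ for some $C_2=C_2(R)$. We define
\[
Q=\sum_n\chi_nq_n-\eps^{-1}\|\ell\|_1^2-\alpha\Re B+C_2\alpha^2B_1 .
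\]
Since $|B|+|B_1|\leq C\|v\|_2^2$ and $\varrho\leq C$, we obtain
\[
\dot Q-\alpha\varrho Q\geq\alpha\sum_n\big(|g_n-\varrho|-C_0\alpha g_n^+\big)q_n+\alpha\varrho\,\eps^{-1}\|\ell\|_1^2-C\sqrt\eps N^2,
\]
where $C_0$ depends only on $R$.

The intervals $[g_n-2C_0\alpha g_n^+,\,g_n+2C_0\alpha g_n^+]$ have total length at most $C\alpha$. If $C_1$ is large, we can therefore choose $\varrho$ outside all of them. Since $g_n\to0$, we then have
\[
|g_n-\varrho|-C_0\alpha g_n^+\geq\tfrac12\inf_k|g_k-\varrho|>0 .
\]
For $\eps$ small enough, this gives $\dot Q\geq\alpha\varrho Q$. But $Q$ is bounded on $[0,+\infty)$. Therefore $Q(0)\leq0$.

\medskip
$\bullet$ \emph{Conclusion.} The set $U=\{n\mid g_n>\varrho\}$ is finite and nonempty, and its elements are closed. If $C_1$ is large, the last two terms in $Q$ are together at most $\frac12\|w\|_2^2$ in absolute value. Thus, at $t=0$,
\[
\|w\mathbf 1_U\|_2^2\leq3\|w\mathbf 1_{U^c}\|_2^2+2\eps^{-1}\|\ell\|_1^2 .
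\]
On the other hand,
\[
\|\ell\|_1\leq\sum_nn|\gamma_n'-\gamma_n|\leq2\eps(\max U)\|w\mathbf 1_U\|_2+C\|w\mathbf 1_{U^c}\|_{h^{1/2}_+}.
\]
The proposition follows when $\eps$ is small.
\end{proof}

\subsection{The exceptional set}

We say that a closed set $\mathcal E\subset L^2_{r,0}$ is \emph{thin} if, for each $u\in\mathcal E$, there is a nonempty open set of directions $f$ such that $u+sf\notin\mathcal E$ for all small $s\neq0$. For instance, $\{\zeta_n=0\}$ is thin.

Thin sets are negligible, by a classical argument (compare~\cite{Phelps}). They clearly have empty interior. Given a Gaussian measure with full support, let $(f_i)$ be a sequence of nonzero elements of its Cameron-Martin space which is dense in $L^2_{r,0}$. Then $\mathcal E$ is the union of the Borel sets
\[
\{u\in\mathcal E\mid u+sf_i\notin\mathcal E\text{ for }0<|s|\leq1/k\},\qquad i,k\geq1 .
\]
Such a set meets each line parallel to $f_i$ in a countable set, and the conditional measures on these lines have no atoms. Hence it is null.

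\begin{proof}[Proof of Theorem~\ref{thm:generic}]
All the claims are trivial for $\alpha\geq1/C_1$, provided that $C$ is large. Let $\alpha<1/C_1$.

The set of $\gamma^*\in\G_R$ satisfying~\eqref{eq:unstable} is covered by countably many open balls $\{\|\gamma-\gamma^*\|_1<\eps^2\}$ given by Proposition~\ref{prop:cone}. Assume that $\sup_ng_n(\gamma^\infty)>C_1\alpha$. By~\eqref{eq:lasalle}, $u_0$ belongs to one of the countably many closed sets
\[
\big\{u_0\ \big|\ \|u_0\|\leq R,\quad\|\gamma(S(t)u_0)-\gamma^*\|_1\leq\eps^2\text{ for all }t\geq k\big\},\qquad k\geq1 .
\]
Each of them is thin. Indeed, the differential $L$ of $\Phi\circ S(k)$ at a point of this set is an isomorphism. By Proposition~\ref{prop:cone}, every direction $f$ such that $\|(Lf)\mathbf 1_U\|_2>M\|(Lf)\mathbf 1_{U^c}\|_{h^{1/2}_+}$ is suitable. This proves point~1.

Point~1 means that $c_n\gamma^\infty_{n+1}\leq c_{n-1}\gamma^\infty_{n-1}+C\alpha$. Iterating this inequality and using~\eqref{eq:bv}, we get
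\begin{equation}\label{eq:chain}
\gamma_n^\infty\leq C\gamma_p^\infty+Cn\alpha,\qquad1\leq p\leq n,\quad n-p\text{ even}.
\end{equation}
Since $\gamma_1^\infty=0$, point~2 follows from~\eqref{eq:chain} and~\eqref{eq:lasalle}. Splitting the sums at an index $N$, we also get
\[
\sum_{n\text{ odd}}\gamma_n^\infty\leq CN^2\alpha+\frac{R^2}N,\qquad
\sum_{n\geq2}\gamma_n^\infty\leq CN\gamma_2^\infty+CN^2\alpha+\frac{R^2}N .
\]
We optimize in $N$. Finally, $\sum_{n\geq2}\gamma_n(u_0)\leq C\sum_{n\geq2}\gamma_n^\infty+C\alpha$ by Lemma~\ref{lem:even}, and point~3 follows.
\end{proof}

\section{Small solutions}\label{sec:small}

In this section, $\alpha>0$ is arbitrary and the constants depend on $\alpha$. We write $\beta=\alpha/2$. The first mode is now strongly damped, and we must eliminate it before averaging.

\subsection{Elimination of the first mode}

\begin{prop}\label{prop:small}
Assume that $\eps:=\|u_0\|\leq1$, and let $\delta^2=\sup_{t\geq0}T_0(t)\leq\eps^2$. Set $\sigma_n=\frac{16n^2}{16n^2+\alpha^2}$. Then, for all $t\geq0$,
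\begin{gather}
\big|\sqrt{T_1(t)}-\sqrt{T_1(0)}\big|\leq C\eps\delta,\label{eq:T1}\\
\sum_{n\geq2}\Big|\lambda_n(t)-\lambda_n(0)-\alpha\sigma_n\int_0^tF_n\d t'\Big|\leq C\eps^3.\label{eq:smalldefect}
\end{gather}
\end{prop}

\begin{proof}
Below, $L^2$ stands for $L^2(0,+\infty)$. By~\eqref{eq:L2t}, the functions $h$ and $\|m\|_2$ have $L^2$ norm at most $C\eps$.

For a sequence $b$ with $|b_n|\leq1$, let $G_b=\sum_{n\geq2}b_nm_n$, so that $|G_b|\leq C\delta^2$. By Proposition~\ref{prop:field},
\[
\sum_{n\geq2}|\dot m_n-i\nu_nm_n|\leq C\delta^2|h| .
\]
Lemma~\ref{lem:osc}, applied to $(m_n\mathbf 1_{n\geq2})_n$, therefore gives
\begin{equation}\label{eq:orth}
\int_0^tG_b\overline{G_{b'}}\d t'=\sum_{n\geq2}b_n\overline{b_n'}\int_0^tF_n\d t'+O(\delta^2\eps^2).
\end{equation}

We have $m_0=-a_0\zeta_1$, $a_0=1+O(\delta^2)$, $\nu_n=2n+1+O(\delta^2)$ and $|m_1|\leq C\delta|m_0|$. Hence~\eqref{eq:zeta} gives
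\[
\dot m_0=(i-\beta)m_0-\beta\sum_{n\geq2}m_n+O\big(\delta(|h|+|m_0|)\big).
\]
Let $k_n=\beta/(\beta+2in)$. Then $i(2n+1)k_n=(i-\beta)k_n+\beta$ and $\Re(1-k_n)=\sigma_n$. The function $\widetilde m=m_0+G_k$ satisfies
\[
\dot{\widetilde m}=(i-\beta)\widetilde m+O\big(\delta(|h|+\|m\|_2)\big),\qquad|\widetilde m(0)|\leq C\delta .
\]
Consequently, $\widetilde m=O(\delta e^{-\beta t})+O_{L^2}(\delta\eps)$, and
\[
h=G_{1-k}+\widetilde m+m_1=G_{1-k}+O(\delta e^{-\beta t})+O_{L^2}(\delta\eps).
\]
For real $b$, we have $\sum_{n\geq2}b_n\dot\lambda_n=\alpha\Re(\bar hG_b)$. Using~\eqref{eq:orth}, we obtain
\begin{equation}\label{eq:weighted}
\sum_{n\geq2}b_n\Big(\lambda_n(t)-\lambda_n(0)-\alpha\sigma_n\int_0^tF_n\d t'\Big)=O\big(\delta^2\eps+\delta\eps\|G_b\|_{L^2}\big).
\end{equation}
By~\eqref{eq:orth}, $\|G_b\|_{L^2}\leq C\eps$. Choosing suitable signs $b_n$, we get~\eqref{eq:smalldefect}.

Now let $b$ be the indicator of a single index $n\geq2$. Since $|\lambda_n(t)-\lambda_n(0)|\leq\delta^2$ and $\sigma_n\geq\sigma_2$, \eqref{eq:weighted} gives
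\[
\|m_n\|_{L^2}^2\leq C\delta^2+C\delta\|m_n\|_{L^2}.
\]
Thus $\|m_n\|_{L^2}\leq C\delta$ uniformly in $n$. Since $k\in\ell^2$, \eqref{eq:orth} implies $\|G_k\|_{L^2}\leq C\delta$. Therefore $m_0=\widetilde m-G_k$ satisfies $\|m_0\|_{L^2}\leq C\delta$. Finally,
\[
|\dot T_1|\leq\alpha|h||m_1|\leq C|h||m_0|\sqrt{T_1},
\]
and~\eqref{eq:T1} follows from the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $u$ be the solution with datum $\eps f$, and let the constants depend also on $f$. We set
\[
\gamma^\eps_1=0,\qquad\gamma_n^\eps(\tau)=\eps^{-2}\gamma_n\big(u(\tau/(\alpha\eps^2))\big),\quad n\geq2 .
\]
The formula for $\d\Phi[0]$ shows that $\gamma^\eps(0)\to\Gamma(0)$ in $\G$. For $n\geq2$, we have $c_n(\gamma(u))=\frac{n+1}n(1+O(\eps^2))$, and $\frac{n+1}n\sigma_n$ is the coefficient of~\eqref{eq:lv}. By Proposition~\ref{prop:small} and~\eqref{eq:L2t}, $\gamma^\eps$ is therefore a $C\eps$-trajectory of~\eqref{eq:lv}. We conclude by Lemma~\ref{lem:limit}, Proposition~\ref{prop:shadow} and~\eqref{eq:lasalle}.
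\end{proof}

\subsection{Solutions tending to zero}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
$\bullet$ \emph{Exponential decay.} Assume that $u(t)\to0$. The functions $\eps(t)=\|u(t)\|$ and $\delta(t)=\sup_{t'\geq t}\sqrt{T_0(t')}$ decrease to zero. For large $t$, we apply~\eqref{eq:T1} between $t$ and $+\infty$, and we find
\[
T_1(t)\leq C\eps(t)^2\delta(t)^2 .
\]
On the other hand, $|h-m_0|+|m_1|\leq C\delta(t)^2$. Hence~\eqref{eq:dotlambda} gives $\dot\gamma_1\leq-\beta\gamma_1+C\delta(t)^3$ for large $t$. As $T_0=\gamma_1+T_1$, we deduce that for $t_0\geq0$,
\[
\delta(t+t_0)^2\leq\big(e^{-\beta t_0}+C\delta(t)+C\eps(t)^2\big)\delta(t)^2 .
\]
It follows that $\delta$ decays exponentially. So do $h=O(\delta)$ and $\|u(t)\|^2=2\alpha\int_t^{+\infty}|h|^2$.

\medskip
$\bullet$ \emph{Parametrization.} We follow the Lyapunov-Perron method. Let $\mathbf e=(1,0,0,\dots)$. In $h^{1/2}_+$, we write the equation as
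\[
\dot\zeta=\mathcal A\zeta+\mathcal N(\zeta),\qquad\mathcal A\zeta=(in^2\zeta_n)_n-\beta\zeta_1\mathbf e,
\]
where $\mathcal N$ is real analytic and vanishes at order two at the origin.

Assume that $\zeta(t)=O(e^{-ct})$, with $c>0$ and $2c\neq\beta$. We use Duhamel's formula from $+\infty$ for the components $n\geq2$, and from $0$ for the first one. This improves the rate to $\min(2c,\beta)$. After finitely many steps, we get $\zeta(t)=O(e^{-\beta t})$. Then the limit $z=-\lim_{t\to+\infty}e^{(\beta-i)t}\zeta_1(t)$ exists, and
\begin{equation}\label{eq:LP}
\zeta(t)=-ze^{(i-\beta)t}\mathbf e-\int_t^{+\infty}e^{(t-s)\mathcal A}\mathcal N(\zeta(s))\d s .
\end{equation}

Consider the space of continuous curves with norm $\sup_{t\geq0}e^{\beta t}\|\zeta(t)\|_{h^{1/2}_+}$. Since $\|e^{-t\mathcal A}\|\leq e^{\beta t}$ for $t\geq0$, the integral in~\eqref{eq:LP} defines a real analytic map near zero in this space, with zero differential at the origin. By the implicit function theorem, \eqref{eq:LP} has a unique small solution for small $z$, and this solution is analytic in $z$.

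A time shift by $t_0>0$ multiplies $z$ by $e^{(i-\beta)t_0}$, and the norm by at most $e^{-\beta t_0}$. Therefore a solution tending to zero is determined by its parameter $z$, and every $z\in\C$ occurs. Let $\Psi(z)$ be the corresponding initial datum. The two symmetry relations follow from uniqueness. Near zero, $\Psi$ is analytic and $\Psi(z)=2\Re(ze^{ix})+O(|z|^2)$. The formula
\[
\Psi(z)=S(-t_0)\Psi(e^{(i-\beta)t_0}z)
\]
then shows that $\Psi$ is an injective analytic immersion of $\C$.

For $z\neq0$, the function $h(t)$ along the solution starting from $\Psi(z)$ is analytic in $t$ and not identically zero. By~\eqref{eq:dotlambda}, $\|\Psi(z)\|$ is therefore a strictly increasing function of $|z|$. This proves that $\Psi$ is an embedding.

\medskip
$\bullet$ \emph{Expansion and consequences.} By translation symmetry, the quadratic part of $\Psi$ is $2\Re(\mathsf cz^2e^{2ix})$ for some $\mathsf c\in\C$. The equation
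\[
\partial_t\widehat u(2)=4i\,\widehat u(2)-2i\,\widehat{u^2}(2)
\]
gives $2(i-\beta)\mathsf c=4i\mathsf c-2i$, that is, $\mathsf c=1/(1-i\beta)$.

Point~1 follows from the symmetry relations. For point~2, the map $\theta\mapsto\Psi(z)(\cdot+\theta)=\Psi(e^{i\theta}z)$ is analytic with values in $L^2_{r,0}$. Hence the Fourier coefficients of $\Psi(z)$ decay exponentially.

For point~3, we note that $\widehat{u_r}(2)=\widehat{u_r}(1)^2$, and that this relation is invariant by translation. If $u_r=\Psi(z)$, then $|z|$ is therefore a zero of the real analytic function
\[
\varrho\in\R\mapsto\widehat{\Psi(\varrho)}(2)-\big(\widehat{\Psi(\varrho)}(1)\big)^2=(\mathsf c-1)\varrho^2+O(\varrho^3).
\]
Since $\mathsf c\neq1$, the zeros of this function are isolated. Both $\|u_r\|$ and $\|\Psi(\varrho)\|$ are continuous, vanish at the origin, and increase strictly for $r,\varrho\geq0$. Hence the corresponding values of $r$ form a countable set which does not accumulate at zero.
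\end{proof}

\end{document}
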